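\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fF}{{\mathcal F}}
\newcommand{\gG}{{\mathcal G}}
\newcommand{\rR}{{\mathcal R}}
\newcommand{\aA}{{\mathcal A}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\sd}{{\rm sd}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Interlacing for uniform triangulations]
{Interlacing for uniform triangulations:\\ a criterion on simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A triangulation of a simplicial complex is uniform if faces of equal
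dimension are subdivided with equal face numbers. Barycentric, edgewise
and antiprism triangulations are examples. A central problem about such
triangulations is to decide which of them produce real-rooted
$h$-polynomials and real-rooted local $h$-polynomials.

We show that a uniform triangulation preserves interlacing of
$h$-polynomials if and only if the $h$-polynomials of the triangulated
simplices satisfy two interlacing relations. The same two relations
imply that its application to an arbitrary triangulation of a simplex
has a real-rooted local $h$-polynomial. They survive coning, the
antiprism construction and composition, and they follow from the strong
interlacing property. Several conjectures of Athanasiadis, Brunink and
Juhnke-Kubitzke, and of Athanasiadis, are obtained as special cases.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Brenti and Welker \cite{BW08} discovered that barycentric subdivision
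turns every simplicial complex with nonnegative $h$-vector into one with
a real-rooted $h$-polynomial. To understand which other subdivisions
behave in this way, Athanasiadis \cite{Ath22} introduced \emph{uniform
triangulations}. These subdivide all faces of a given dimension with the
same face numbers, which are recorded in a triangular array $\fF$. Such
a triangulation transforms the $h$-polynomials of $(m-1)$-dimensional
complexes by a linear map $T_m$ which depends only on $\fF$. We write
$h_m$ and $\ell_m$ for the $h$-polynomial and the local $h$-polynomial
of the triangulated simplex with $m$ vertices.

The known general results on real-rootedness \cite{Ath22, AT21} assume
the \emph{strong interlacing property}, a sufficient condition which
compares each simplex with its boundary (see Section~\ref{sec:strong}).
They have two limitations. First, this condition can be hard to verify,
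and it fails in simple cases (Example~\ref{ex:bba}). For the antiprism
triangulation it was left as a conjecture by Athanasiadis, Brunink and
Juhnke-Kubitzke \cite[Conjecture~5.3]{ABJ22}, who could therefore prove
real-rootedness for simplices but not for general complexes. Second,
these results do not cover local $h$-polynomials. The local
$h$-polynomial of the barycentric subdivision of any triangulation of a
simplex is real-rooted \cite{Ath24}, and there is an analogue for
edgewise subdivisions in the same paper, but the proofs use recurrences
special to these two constructions. For the antiprism triangulation,
even the real-rootedness of $\ell_m$ is a conjecture
\cite[Conjecture~5.8~(a)]{ABJ22}.

This paper removes both limitations. We write $f \prec g$ to mean that
$f$ and $g$ are real-rooted polynomials with nonnegative coefficients
and that $f$ interlaces $g$. The first theorem replaces the sufficient
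condition by one which is necessary and sufficient for interlacing to be
preserved.

\begin{theorem} \label{thm:criterion}
The following are equivalent for a feasible $f$-triangle $\fF$ of size
$n$.
\begin{itemize}
\item[(i)]
We have $h_{m-1}(x) \prec h_m(x)$ and $h_m(x) \prec x^m h_m(1/x)$ for
$1 \le m \le n$.
\item[(ii)]
For every $m \le n$, the map $T_m$ sends all polynomials with
nonnegative coefficients to real-rooted polynomials, and $f \prec g$
implies $T_m f \prec T_m g$.
\item[(iii)]
For every $m \le n$, we have $T_m x^j \prec T_m x^k$ for $0 \le j < k
\le m$.
\end{itemize}
\end{theorem}

We call $\fF$ \emph{interlacing} if these conditions hold. Condition (i)
involves only the polynomials $h_m$. The second theorem shows that it
controls local $h$-polynomials as well.

\begin{theorem} \label{thm:local}
Let $\fF$ be an interlacing $f$-triangle of size $n$.
\begin{itemize}
\item[(a)]
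Let $\Delta$ be an $(n-1)$-dimensional simplicial complex with
nonnegative $h$-vector and let $\Delta'$ be an $\fF$-uniform
triangulation of $\Delta$. Then $h(\Delta', x)$ is real-rooted and is
interlaced by $h_n$.
\item[(b)]
Let $\Gamma$ be any triangulation of the simplex on an $n$-element set
$V$ and let $\Gamma'$ be an $\fF$-uniform triangulation of $\Gamma$.
Then $\ell_V(\Gamma', x)$ is real-rooted and is interlaced by $h_n$.
\item[(c)]
We have $\ell_{m-1} \prec \ell_m$ for $1 \le m \le n$.
\end{itemize}
\end{theorem}

The class of interlacing $f$-triangles is large. Given a word $w = w_1
w_2 \cdots w_{n-1}$ in the letters $a$ and $b$, define $\sd_w(\Delta)$
as in \cite[Section~8]{ABJ22}: the faces of $\Delta$ are triangulated in
order of increasing dimension, those of dimension $j$ by the antiprism
construction if $w_j = a$, and by coning if $w_j = b$. The two constant
words give the antiprism triangulation $\sd_\aA(\Delta)$ and the
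barycentric subdivision.

\begin{theorem} \label{thm:examples}
The following $f$-triangles are interlacing:
\begin{itemize}
\item[(a)] that of $\sd_w$, for every word $w$;
\item[(b)] every feasible $f$-triangle with the strong interlacing
property;
\item[(c)] the composition $\fF \circ \gG$ (first $\gG$, then $\fF$),
where $\fF$ is interlacing and $\gG$ is either interlacing or the
$f$-triangle of an edgewise subdivision.
\end{itemize}
\end{theorem}

Theorems~\ref{thm:local} and~\ref{thm:examples} answer the question on
$\sd_w$ in item~1 of \cite[Section~8]{ABJ22} affirmatively, for local
$h$-polynomials as well as for $h$-polynomials. For the word $w = aa
\cdots a$ they prove Conjectures~1.1 and~5.8~(a) of \cite{ABJ22}. Our
results also prove the real-rootedness of the generalized Eulerian and
derangement transformations of \cite{Ath23} for all interlacing
$f$-triangles (Corollary~\ref{cor:transforms}). This was established
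there for barycentric subdivision and conjectured under the strong
interlacing property.

All of these statements come from one multivariate result,
Theorem~\ref{thm:main}, in which each facet of the simplex carries a
weight $a + bx$ with $0 \le a, b \le 1$. Its proof uses no recurrence
special to $\fF$. At each point of the upper half-plane we expand a
weighted polynomial in two ways, starting from $h_m(x)$ and from $x^m
h_m(1/x)$, and show that in at least one of the two expansions all terms
lie in a common half-plane.

Section~\ref{sec:pre} collects background on triangulations and
interlacing. Section~\ref{sec:weights} introduces the weighted
polynomials, and Section~\ref{sec:main} proves
Theorems~\ref{thm:criterion} and~\ref{thm:local}.
Theorem~\ref{thm:examples} is proved in Section~\ref{sec:constr}.
Section~\ref{sec:direct} lists the problems which our method leaves
open.

\section{Preliminaries}
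\label{sec:pre}

We write $[m] = \{1, 2,\dots,m\}$ and denote by $\sigma_m$ the simplex
with $m$ vertices. Simplicial complexes are finite and triangulations
are geometric.

\subsection{Triangulations}
\label{sec:triang}

The $h$-polynomial of an $(m-1)$-dimensional simplicial complex $\Delta$
is
\begin{equation} \label{eq:hdef}
h(\Delta, x) \ = \ \sum_{F \in \Delta} x^{|F|} (1-x)^{m-|F|}.
\end{equation}
Let $\Gamma$ be a triangulation of the simplex $2^V$, where $|V| = m$,
and let $\Gamma_U$ be its restriction to the face $U \subseteq V$. We
denote by $h^\circ(\Gamma, x)$ the part of the sum (\ref{eq:hdef}) for
$\Gamma$ which comes from interior faces. The \emph{local
$h$-polynomial} is defined by the equivalent formulas
\begin{equation} \label{eq:elldef}
\ell_V(\Gamma, x) = \sum_{U \subseteq V} (-1)^{m-|U|} h(\Gamma_U, x),
\qquad
h(\Gamma, x) = \sum_{U \subseteq V} \ell_U(\Gamma_U, x).
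\end{equation}
All three polynomials equal $1$ when $V$ is empty. We use the following
results of Stanley.

\begin{proposition}[\cite{Sta87, Sta92}] \label{prop:stanley}
We have $h^\circ(\Gamma, x) = x^m h(\Gamma, 1/x)$. The polynomial
$\ell_V(\Gamma, x)$ has nonnegative coefficients and satisfies $x^m
\ell_V(\Gamma, 1/x) = \ell_V(\Gamma, x)$.
\end{proposition}

An \emph{$f$-triangle of size $n$} is an array $\fF = (f_\fF(i,j))_{0
\le i \le j \le n}$ of nonnegative integers \cite{Ath22}. A
triangulation of a complex of dimension less than $n$ is
\emph{$\fF$-uniform} if its restriction to each face with $j$ vertices
has exactly $f_\fF(i,j)$ faces with $i$ vertices, for all $i$ and $j$.
The $f$-triangle is \emph{feasible} if $\sigma_n$ has an $\fF$-uniform
triangulation. In that case, for $m \le n$, the three polynomials
attached above to an $\fF$-uniform triangulation of $\sigma_m$ depend
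only on $\fF$ and $m$. We denote them by $h_m$, $h^\circ_m$ and
$\ell_m$.

Let $\Delta'$ be an $\fF$-uniform triangulation of an
$(m-1)$-dimensional complex $\Delta$. Each face of $\Delta'$ is interior
to exactly one face of $\Delta$, so
\begin{equation} \label{eq:carriers}
h(\Delta', x) \ = \ \sum_{F \in \Delta} (1-x)^{m-|F|} \, h^\circ_{|F|}.
\end{equation}
Hence $h(\Delta', x) = T_m h(\Delta, x)$, where $T_m = T_m^\fF$ is the
linear operator on polynomials of degree at most $m$ given by
\begin{equation} \label{eq:Tdef}
T_m \left( x^j (1-x)^{m-j} \right) \ = \ (1-x)^{m-j} \, h^\circ_j
\qquad (0 \le j \le m).
\end{equation}

\subsection{Polynomials}
\label{sec:polys}

Let $\rR$ be the set of nonzero real-rooted polynomials with nonnegative
coefficients. For $f \in \rR$ and $\xi \in \RR$, let $n_f(\xi)$ be the
number of roots of $f$ in $[\xi, 0]$, counted with multiplicity. For $f,
g \in \rR$ we say that $f$ \emph{interlaces} $g$, and write $f \prec g$,
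if
\[ 0 \ \le \ n_g(\xi) - n_f(\xi) \ \le \ 1 \qquad \text{for all } \xi
\le 0. \]
This is the usual condition $\cdots \le \alpha_2 \le \beta_2 \le
\alpha_1 \le \beta_1$ on the roots $\alpha_i$ of $f$ and $\beta_i$ of
$g$. By convention, $0 \prec f$ and $f \prec 0$ for all $f \in \rR \cup
\{0\}$. It is immediate from the definition that
\begin{equation} \label{eq:rotate}
f \prec g \quad \Longleftrightarrow \quad g \prec xf.
\end{equation}

Let $\HH$ be the open upper half-plane. For $z \in \HH$ set $\omega(z) =
\Arg z \in (0, \pi)$. The \emph{phase} of $f \in \rR$ is the function
\begin{equation} \label{eq:phase}
\varphi_f(z) \ = \ \sum_{f(\rho) = 0} \Arg(z - \rho) \ = \
\int_{-\infty}^0 n_f(\xi) \, \frac{\im z}{|z - \xi|^2} \, d\xi
\end{equation}
on $\HH$, where roots are counted with multiplicity. It is a continuous
choice of argument for $f(z)$, and $\varphi_x = \omega$. It tends to $0$
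as $z$ approaches the positive real axis, and to $\pi n_f(\xi)$ as $z$
approaches a point $\xi < 0$ which is not a root of $f$.

The next three lemmas are standard in substance; see \cite{Bra15, Fi06}.
In particular, criterion (c) below appears in the work of Savage and
Visontai \cite{SV15}, which builds on \cite{CS07}. We include proofs
because we need the statements in terms of phases.

\begin{lemma} \label{lem:inter}
The following are equivalent for $f, g \in \rR$:
\begin{itemize}
\item[(a)] $f \prec g$;
\item[(b)] $0 \le \varphi_g - \varphi_f \le \omega$ on $\HH$;
\item[(c)] $g + (\lambda + \mu x) f$ has no root in $\HH$, for all
$\lambda, \mu > 0$;
\item[(d)] $\im (g(z)/f(z)) \ge 0$ for all $z \in \HH$.
\end{itemize}
\end{lemma}

\begin{proof}
The integral in (\ref{eq:phase}) shows that (a) implies (b), and (b)
clearly implies (d). If (d) holds, then $g(z)/f(z) + \lambda + \mu z$
has positive imaginary part, which gives (c).

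Assume (c). Then $g(z)/f(z)$ never lies on the ray opposite to the
bisector of the angle formed by $1$ and $z$. Thus the continuous
function $\varphi_g - \varphi_f - \omega/2$ is never an odd multiple of
$\pi$. It tends to $0$ at the positive axis, so it takes values in
$(-\pi, \pi)$ on all of $\HH$. Letting $z$ approach a point $\xi < 0$
which is not a root of $fg$, we find that $-1/2 \le n_g(\xi) - n_f(\xi)
\le 3/2$. Since $n_f$ and $n_g$ are integer-valued and left-continuous,
(a) follows.
\end{proof}

By Hurwitz's theorem and (d), membership in $\rR \cup \{0\}$ and the
relation $\prec$ both pass to coefficientwise limits of bounded degree.

\begin{lemma} \label{lem:sums}
Let $f, g, g_1,\dots,g_r \in \rR$.
\begin{itemize}
\item[(a)]
If $f \prec g_i$ for all $i$, then $f \prec g_1 + \cdots + g_r$. If $g_i
\prec f$ for all $i$, then $g_1 + \cdots + g_r \prec f$.
\item[(b)]
If $f \prec g$ and both have degree at most $m$, then $x^m g(1/x) \prec
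x^m f(1/x)$.
\end{itemize}
\end{lemma}

\begin{proof}
For the first claim of (a), note that each $g_i(z)/f(z)$ is a nonzero
point of the closed sector spanned by $1$ and $z$, whose angle is less
than $\pi$. The same is then true of their sum. So $g_1 + \cdots + g_r$
has no root in $\HH$, hence belongs to $\rR$, and
Lemma~\ref{lem:inter}~(d) applies. The second claim follows from the
first and (\ref{eq:rotate}). For (b), the phase of $x^m f(1/x)$ at $z$
equals $m \omega(z) - \varphi_f(1/\bar{z})$, and $\omega(1/\bar{z}) =
\omega(z)$. Now apply Lemma~\ref{lem:inter}~(b).
\end{proof}

For nonzero polynomials $A = \sum A_i x^i$ and $B = \sum B_i x^i$ with
nonnegative coefficients, we write $A \trianglelefteq B$ if $A_i B_j \ge
A_j B_i$ for all $i < j$.

\begin{lemma} \label{lem:minors}
\begin{itemize}
\item[(a)]
If $f, g \in \rR$ and $f \prec g$, then $f \trianglelefteq g$.
\item[(b)]
Let $p_0, p_1,\dots,p_m \in \rR$ satisfy $p_i \prec p_j$ for all $i <
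j$. If $A \trianglelefteq B$ and both have degree at most $m$, then
$\sum A_i p_i \prec \sum B_i p_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (\ref{eq:rotate}), the rational function $g/(xf)$ has nonpositive
imaginary part on $\HH$. Its poles are therefore simple, with
nonnegative residues, and it has a finite nonnegative limit at infinity.
So $g$ is a nonnegative linear combination of $xf$ and of the
polynomials $xf/(x - \rho)$, where $\rho$ is a root of $xf$. It suffices
to treat the cases $g = f$, $g = xf$, and $(f, g) = ((x + \alpha)u, xu)$
with $u \in \rR$ and $\alpha > 0$. In these cases $f_i g_j - f_j g_i$
equals
\[ 0, \qquad f_i f_{j-1} - f_j f_{i-1}, \qquad
\alpha (u_i u_{j-1} - u_j u_{i-1}), \]
respectively. These numbers are nonnegative for $i < j$, because the
coefficients of a polynomial in $\rR$ form a log-concave sequence
without internal zeros.

(b) Let $f = \sum A_i p_i$ and $g = \sum B_i p_i$. Both belong to $\rR$
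by Lemma~\ref{lem:sums}~(a), applied with $p_0$. On $\HH$ we have
\[ \im (g \bar{f}) \ = \ \sum_{i<j} (A_i B_j - A_j B_i) \,
\im (p_j \overline{p_i}) \ \ge \ 0, \]
and Lemma~\ref{lem:inter}~(d) applies.
\end{proof}

\section{Boundary weights}
\label{sec:weights}

Fix a feasible $f$-triangle $\fF$ of size $n$. For $0 \le m \le n$
define
\begin{equation} \label{eq:Pdef}
P_m(t_1,\dots,t_m) \ = \ \sum_{J \subseteq [m]} \ell_{m-|J|}
\prod_{j \in J} t_j .
\end{equation}
The variable $t_j$ should be thought of as a weight on the facet of
$\sigma_m$ opposite to the $j$th vertex. We will substitute polynomials
in $x$ for the weights, and we write $u^{[k]}$ for the list $u,
u,\dots,u$ of length $k$.

The polynomial $P_m$ is symmetric in $t_1,\dots,t_m$ and satisfies
\begin{equation} \label{eq:affine}
P_m(u, t) \ = \ P_m(0, t) + u \, P_{m-1}(t)
\end{equation}
for $t = (t_1,\dots,t_{m-1})$. Applying this identity to one coordinate
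at a time gives the expansion
\begin{equation} \label{eq:expand}
P_m(t_1 + c_1,\dots,t_m + c_m) \ = \ \sum_{J \subseteq [m]}
P_{m-|J|} \left( (t_j)_{j \notin J} \right) \prod_{j \in J} c_j
\end{equation}
and the telescoping formula
\begin{equation} \label{eq:telescope}
P_m(t') - P_m(t) \ = \ \sum_{j=1}^m (t'_j - t_j) \,
P_{m-1}(t'_1,\dots,t'_{j-1}, t_{j+1},\dots,t_m).
\end{equation}
By (\ref{eq:elldef}) and Proposition~\ref{prop:stanley},
\begin{equation} \label{eq:special}
P_m(0^{[m]}) = \ell_m, \qquad P_m(1^{[m]}) = h_m, \qquad
P_m(x^{[m]}) = h^\circ_m.
\end{equation}

The same weights can be attached to any triangulation $\Gamma'$ of
$2^V$. For $t = (t_v)_{v \in V}$ we set
\[ H(\Gamma'; t) \ = \ \sum_{J \subseteq V}
\ell_{V \sm J}(\Gamma'_{V \sm J}, x) \prod_{v \in J} t_v. \]
When all weights are equal to $0$, to $1$ or to $x$, this is
$\ell_V(\Gamma', x)$, $h(\Gamma', x)$ or $h^\circ(\Gamma', x)$,
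respectively.

The next proposition is due to Athanasiadis, in different notation: part
(a) is from \cite{Ath22}, and the case $t = 0$ of part (b) is from
\cite{Ath24}.

\begin{proposition} \label{prop:formulas}
\begin{itemize}
\item[(a)]
For $0 \le k \le m \le n$ we have $T_m x^k = P_m(x^{[k]}, 1^{[m-k]})$.
\item[(b)]
Let $\Gamma$ be a triangulation of $2^V$, where $|V| = n$, and write
$\ell_U(\Gamma_U, x) = \sum_k c_{U,k} x^k$ for $U \subseteq V$. For
every $\fF$-uniform triangulation $\Gamma'$ of $\Gamma$,
\[ H(\Gamma'; t) \ = \ \sum_{U \subseteq V} \sum_{k=0}^{|U|} c_{U,k} \,
P_n \left( x^{[k]}, 1^{[|U|-k]}, (t_v)_{v \in V \sm U} \right). \]
\end{itemize}
\end{proposition}

\begin{proof}
We have $x^k = \sum_i \binom{m-k}{i} x^{m-i} (1-x)^i$, so
(\ref{eq:Tdef}) gives
\[ T_m x^k \ = \ \sum_{i=0}^{m-k} \binom{m-k}{i} (1-x)^i \,
h^\circ_{m-i}. \]
This equals $P_m(x^{[k]}, 1^{[m-k]})$, as one sees from
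(\ref{eq:expand}) after writing each weight $1$ as $x + (1-x)$.

For (b), let $W \subseteq V$. Part (a) and (\ref{eq:elldef}) give
\[ h(\Gamma'_W, x) \ = \ T_{|W|} h(\Gamma_W, x) \ = \
\sum_{U \subseteq W} \sum_k c_{U,k} \, P_{|W|}(x^{[k]}, 1^{[|W|-k]}). \]
By (\ref{eq:elldef}) again, $H(\Gamma'; t) = \sum_{W \subseteq V}
h(\Gamma'_W, x) \prod_{v \in V \sm W} (t_v - 1)$. Hence $c_{U,k}$ is
multiplied by
\[ \sum_{U \subseteq W \subseteq V} P_{|W|}(x^{[k]}, 1^{[|W|-k]})
\prod_{v \in V \sm W} (t_v - 1). \]
This is the asserted value of $P_n$, by (\ref{eq:expand}) with each
$t_v$, $v \notin U$, written as $1 + (t_v - 1)$.
\end{proof}

\section{The interlacing theorem}
\label{sec:main}

\subsection{Weighted simplices}

Let
\[ \Pi \ = \ \{ a + bx : 0 \le a \le 1, \ 0 \le b \le 1 \}, \]
partially ordered by declaring that $a + bx \sqsubseteq a' + b'x$ if $a
\ge a'$ and $b \le b'$. The minimum of $\Pi$ is $1$ and the maximum is
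$x$. The weights $0$ and $1 + x$ lie between them and are incomparable.
We order $\Pi^m$ coordinatewise.

\begin{theorem} \label{thm:main}
Suppose that $h_{m-1} \prec h_m$ and $h_m \prec h^\circ_m$ for $1 \le m
\le n$. Then, for every $m \le n$:
\begin{itemize}
\item[(a)]
$P_m(t) \prec P_m(t')$ for all $t \sqsubseteq t'$ in $\Pi^m$;
\item[(b)]
if $m \ge 1$, then $P_{m-1}(t) \prec P_m(u, t)$ for all $t \in
\Pi^{m-1}$ and $u \in \Pi$.
\end{itemize}
In particular, $P_m(t)$ is real-rooted and $h_m \prec P_m(t) \prec
h^\circ_m$ for all $t \in \Pi^m$.
\end{theorem}

\begin{proof}
Replacing every weight $u$ by $(1-\varepsilon) u + \varepsilon (1+x)/2$
preserves the order on $\Pi$ and makes all weights nonzero. Since
$\prec$ passes to limits, it is enough to work with nonzero weights. For
such weights $P_m(t)$ is a nonzero polynomial with nonnegative
coefficients, by (\ref{eq:Pdef}), Proposition~\ref{prop:stanley} and the
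equality $\ell_0 = 1$.

We use induction on $m$, the case $m = 0$ being trivial. Let $m \ge 1$,
fix nonzero weights $t_j = a_j + b_j x \in \Pi$ for $j \in [m-1]$, and
set $P = P_{m-1}(t)$. By the induction hypothesis, $P \in \rR$ and
\begin{equation} \label{eq:sandwich}
h_{m-1} \prec P \prec h^\circ_{m-1}.
\end{equation}
Applying Lemma~\ref{lem:sums}~(b) to $h_{m-1} \prec h_m$ gives
$h^\circ_m \prec x h^\circ_{m-1}$, which by (\ref{eq:rotate}) means that
\begin{equation} \label{eq:circ}
h^\circ_{m-1} \prec h^\circ_m.
\end{equation}

\medskip
\noindent
{\sf Step 1:} \emph{The polynomial $P_m(\lambda + \mu x, t)$ has no root
in $\HH$ for any $\lambda, \mu > 0$.}

For $j \in [m-1]$ let
\[ A_j = P_{m-1}(t_1,\dots,t_{j-1}, 1^{[m-j]}), \qquad
B_j = P_{m-1}(t_1,\dots,t_{j-1}, x^{[m-j]}). \]
The induction hypothesis gives $A_j \prec P \prec B_j$, and hence also
$P \prec xA_j$ and $B_j \prec xP$. By Lemma~\ref{lem:inter}~(d), at
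every $z \in \HH$ we have
\begin{equation} \label{eq:signs}
\im \frac{A_j}{P} \le 0, \qquad \im \frac{zA_j}{P} \ge 0, \qquad
\im \frac{B_j}{P} \ge 0, \qquad \im \frac{B_j}{zP} \le 0.
\end{equation}
We use (\ref{eq:telescope}) to compare $P_m(1, t)$ with $h_m$, and
$P_m(x, t)$ with $h^\circ_m$, and then (\ref{eq:affine}) to change the
first weight. This gives two expressions for the same polynomial:
\begin{align}
P_m(\lambda + \mu x, t) \ &= \ h_m + \sum_{j=1}^{m-1}
\left( b_j x - (1 - a_j) \right) A_j + (\lambda - 1 + \mu x) P,
\label{eq:from1} \\
P_m(\lambda + \mu x, t) \ &= \ h^\circ_m + \sum_{j=1}^{m-1}
\left( a_j - (1 - b_j) x \right) B_j + (\lambda + (\mu - 1) x) P.
\label{eq:fromx}
\end{align}
Fix $z \in \HH$. All polynomials and phases below are evaluated at $z$.

{\sf Case 1:} $\varphi_{h_m} \ge \varphi_P$. The relations $h_{m-1}
\prec h_m$ and (\ref{eq:sandwich}) give
\[ \varphi_P \ \le \ \varphi_{h_m} \ \le \ \varphi_{h_{m-1}} + \omega
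\ \le \ \varphi_P + \omega, \]
so $\im(h_m / P) \ge 0$. Divide (\ref{eq:from1}) by $P$. By
(\ref{eq:signs}), every term of the sum over $j$ has nonnegative
imaginary part, and the last term has imaginary part $\mu \im z > 0$.
Hence the left-hand side is nonzero.

{\sf Case 2:} $\varphi_{h_m} < \varphi_P$. The relations
(\ref{eq:sandwich}), (\ref{eq:circ}) and $h_m \prec h^\circ_m$ give
\[ \varphi_P \ \le \ \varphi_{h^\circ_{m-1}} \ \le \
\varphi_{h^\circ_m} \ \le \ \varphi_{h_m} + \omega \ < \
\varphi_P + \omega, \]
so $\im(h^\circ_m / (zP)) \le 0$. Divide (\ref{eq:fromx}) by $zP$. By
(\ref{eq:signs}), every term of the sum over $j$ has nonpositive
imaginary part, and the last term has imaginary part $\lambda \im(1/z) <
0$. Again the left-hand side is nonzero.

\medskip
\noindent
{\sf Step 2:} \emph{Proof of} (b).

Let $u \in \Pi$ be nonzero. By Step~1 and passage to the limit, $P_m(u,
t) \in \rR$. For $\lambda, \mu > 0$, the polynomial
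\[ P_m(u, t) + (\lambda + \mu x) P \ = \ P_m(u + \lambda + \mu x, t) \]
has no root in $\HH$, also by Step~1. Thus $P \prec P_m(u, t)$ by
Lemma~\ref{lem:inter}~(c).

\medskip
\noindent
{\sf Step 3:} \emph{Proof of} (a).

By Step~2 and Lemma~\ref{lem:inter}~(b), the value of $P_m(u, t)/P$ at
$z \in \HH$ lies in the closed sector spanned by $1$ and $z$. Letting $u
\to 0$, we see that the value of $P_m(0, t)/P$ at $z$ is $\alpha + \beta
z$ for some $\alpha, \beta \ge 0$, which depend on $z$.

Let $u = a + bx \sqsubseteq u' = a' + b'x$ be nonzero weights. By
(\ref{eq:affine}), the imaginary part of $P_m(u', t) \,
\overline{P_m(u, t)}$ at $z$ is
\[ |P|^2 \left( (\alpha + a)(\beta + b') - (\alpha + a')(\beta + b)
\right) \im z \ \ge \ 0. \]
Therefore $P_m(u, t) \prec P_m(u', t)$. Since $P_m$ is symmetric, its
phase weakly increases whenever any one weight is increased. For tuples
$s \sqsubseteq s'$ of $m$ nonzero weights we conclude that
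\[ \varphi_{h_m} \ \le \ \varphi_{P_m(s)} \ \le \ \varphi_{P_m(s')} \
\le \ \varphi_{h^\circ_m} \ \le \ \varphi_{h_m} + \omega, \]
where the last inequality comes from $h_m \prec h^\circ_m$. By
Lemma~\ref{lem:inter}~(b), $P_m(s) \prec P_m(s')$. This completes the
induction.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Write $p_k = T_m x^k = P_m(x^{[k]}, 1^{[m-k]})$. These polynomials are
nonzero and have nonnegative coefficients. Moreover, $p_0 = h_m$ and
$p_m = h^\circ_m = x^m h_m(1/x)$.

Condition (i) implies (iii) by Theorem~\ref{thm:main}~(a). Condition
(iii) implies (ii) by Lemmas~\ref{lem:sums}~(a) and~\ref{lem:minors}.

Assume (ii) and let $1 \le m \le n$. Since $x^k \prec x^{k+1}$, we have
$p_k \prec p_{k+1}$ for all $k < m$. Thus $\delta = \varphi_{p_m} -
\varphi_{p_0}$ is nonnegative on $\HH$. For $\lambda > 0$, the
polynomial $\lambda p_0 + p_m = T_m(\lambda + x^m)$ is real-rooted, so
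$\delta$ never equals $\pi$. Since $\delta$ tends to $0$ at the positive
axis, it follows that $0 \le \delta < \pi$ on $\HH$. By
Lemma~\ref{lem:inter}~(d), $h_m \prec h^\circ_m$.

Next, $h_{m-1} = T_{m-1} 1$ belongs to $\rR$, and $p_1 = h_m + (x-1)
h_{m-1}$ by (\ref{eq:affine}). The relation $p_0 \prec p_1$ therefore
gives $\im ((z-1) h_{m-1}/h_m) \ge 0$ on $\HH$. Suppose that $h_m +
(\lambda + \mu x) h_{m-1}$ vanishes at $z \in \HH$ for some $\lambda,
\mu > 0$. Then
\[ \im \frac{(z-1) h_{m-1}(z)}{h_m(z)} \ = \ - \im
\frac{z-1}{\lambda + \mu z} \ = \
- \frac{(\lambda + \mu) \im z}{|\lambda + \mu z|^2} \ < \ 0, \]
a contradiction. By Lemma~\ref{lem:inter}~(c), $h_{m-1} \prec h_m$, and
(i) holds.
\end{proof}

\subsection{Local $h$-polynomials}

The following statement contains Theorem~\ref{thm:local}~(b) as the case
in which all weights are zero.

\begin{theorem} \label{thm:weighted}
Let $\fF$ be an interlacing $f$-triangle of size $n$, let $\Gamma$ be a
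triangulation of $2^V$, where $|V| = n$, and let $\Gamma'$ be an
$\fF$-uniform triangulation of $\Gamma$. For every $t \in \Pi^V$, the
polynomial $H(\Gamma'; t)$ is real-rooted and
\[ h_n \ \prec \ H(\Gamma'; t) \ \prec \ h^\circ_n. \]
\end{theorem}

\begin{proof}
The numbers $c_{U,k}$ in Proposition~\ref{prop:formulas}~(b) are
nonnegative by Proposition~\ref{prop:stanley}. So $H(\Gamma'; t)$ is a
nonnegative linear combination of polynomials $P_n(s)$ with $s \in
\Pi^n$. The result follows from Theorem~\ref{thm:main} and
Lemma~\ref{lem:sums}~(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For (a), Proposition~\ref{prop:formulas}~(a) gives
\[ h(\Delta', x) \ = \ \sum_{k=0}^n h_k(\Delta) \,
P_n(x^{[k]}, 1^{[n-k]}), \]
and Theorem~\ref{thm:main} and Lemma~\ref{lem:sums}~(a) apply. Part (b)
has just been proved. Part (c) is Theorem~\ref{thm:main}~(b) with all
weights equal to $0$.
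\end{proof}

\begin{remark}
A symmetric real-rooted polynomial with nonnegative coefficients is
$\gamma$-positive and unimodal, so $\ell_V(\Gamma', x)$ has these
properties too. The only property of $\Gamma$ used in
Theorem~\ref{thm:weighted} is the nonnegativity of the local
$h$-polynomials of its restrictions. The theorem therefore holds for all
quasi-geometric subdivisions $\Gamma$ in the sense of \cite{Sta92}.
\end{remark}

For barycentric subdivision, the two maps in the next corollary are the
Eulerian transformation of \cite{BJ22} and the derangement
transformation of \cite{BS21}. The corresponding real-rootedness results
are proved in \cite{Ath23} and \cite{BS21}, respectively.

\begin{corollary} \label{cor:transforms}
Let $\fF$ be an interlacing $f$-triangle of size $n$. Each of the linear
maps $x^k \mapsto h^\circ_k$ and $x^k \mapsto \ell_k$ sends the
polynomials $x^k (1+x)^{n-k}$, for $k = 0, 1,\dots,n$, to a sequence in
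which every term interlaces all later ones. In particular, both maps
send every nonnegative linear combination of these polynomials to a
real-rooted polynomial.
\end{corollary}

\begin{proof}
By (\ref{eq:expand}) and (\ref{eq:special}), the two images of $x^k
(1+x)^{n-k}$ are $P_n(x^{[k]}, (1+x)^{[n-k]})$ and $P_n(0^{[k]},
1^{[n-k]})$. Since $1 + x \sqsubseteq x$ and $1 \sqsubseteq 0$, the
claims follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:sums}~(a).
\end{proof}

\section{Interlacing triangulations}
\label{sec:constr}

This section proves Theorem~\ref{thm:examples}. For parts (a) and (b) we
verify condition (i) of Theorem~\ref{thm:criterion} by induction on $m$.
It holds for $m = 1$, since $h_0 = h_1 = 1$ and $h^\circ_1 = x$. In
Sections~\ref{sec:words} and~\ref{sec:strong} we therefore let $m \ge 2$
and assume (i) up to $m-1$, so that Theorem~\ref{thm:main} applies to
$P_{m-1}$.

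Let $R$ be the $h$-polynomial of the triangulated boundary of
$\sigma_m$. Separating interior faces from boundary faces in
(\ref{eq:hdef}) gives $h_m = h^\circ_m + (1-x) R$. By
(\ref{eq:telescope}) and (\ref{eq:special}),
\begin{equation} \label{eq:R}
R \ = \ \sum_{j=0}^{m-1} P_{m-1}(x^{[j]}, 1^{[m-1-j]}).
\end{equation}
In particular, $R \in \rR$ and $h_{m-1} \prec R$.

\subsection{Cones and antiprisms}
\label{sec:words}

Given a triangulation of the boundary of the simplex $2^V$, the
\emph{antiprism construction} \cite[Section~3]{ABJ22} adds a new vertex
$u_v$ for every $v \in V$. The new faces are the sets $\{u_v : v \in J\}
\cup G$, where $J \subseteq V$ is nonempty and $G$ is a face of the
restriction of the given triangulation to $V \sm J$. The result is a
triangulation of $2^V$ whose interior faces are exactly the new ones.

\begin{proof}[Proof of Theorem~\ref{thm:examples} {\rm (a)}]
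Suppose first that $\sigma_m$ is triangulated by coning over its
boundary. Then $h_m = R$ and $h^\circ_m = xR$, so $h_{m-1} \prec h_m$
and $h_m \prec h^\circ_m$.

Suppose now that the antiprism construction is used. Summing over the
new faces and applying (\ref{eq:expand}), we get
\[ h^\circ_m \ = \ \sum_{k=1}^m \binom{m}{k} x^k h_{m-k} \ = \
P_m((1+x)^{[m]}) - h_m. \]
By (\ref{eq:special}) and (\ref{eq:telescope}), this yields
\begin{align*}
h_m \ &= \ P_m((1+x)^{[m]}) - P_m(x^{[m]}) \ = \ S, \\
h^\circ_m \ &= \ P_m((1+x)^{[m]}) - P_m(1^{[m]}) \ = \ xS',
\end{align*}
where
\[ S = \sum_{j=0}^{m-1} P_{m-1}((1+x)^{[j]}, x^{[m-1-j]}), \qquad
S' = \sum_{j=0}^{m-1} P_{m-1}((1+x)^{[j]}, 1^{[m-1-j]}). \]
Let $M = P_{m-1}((1+x)^{[m-1]})$. Since $1 \sqsubseteq 1 + x \sqsubseteq
x$, Theorem~\ref{thm:main} and Lemma~\ref{lem:sums}~(a) show that
\[ h_{m-1} \prec S, \qquad h_{m-1} \prec S', \qquad S' \prec M, \qquad
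M \prec S. \]
The first relation says that $h_{m-1} \prec h_m$. The four together give
\[ \varphi_{h_{m-1}} \ \le \ \varphi_{S'} \ \le \ \varphi_M \ \le \
\varphi_S \ \le \ \varphi_{h_{m-1}} + \omega. \]
Hence $S' \prec S$, which by (\ref{eq:rotate}) says that $h_m \prec
h^\circ_m$.
\end{proof}

For $w = aa \cdots a$, condition (i) is part of
\cite[Theorem~5.2]{ABJ22}. The argument above recovers it without using
that theorem. Together with Theorem~\ref{thm:local}, it gives the
following.

\begin{corollary} \label{cor:antiprism}
The polynomial $h(\sd_w(\Delta), x)$ is real-rooted for every word $w$
and every complex $\Delta$ with nonnegative $h$-vector. The polynomial
$\ell_V(\sd_w(\Gamma), x)$ is real-rooted for every word $w$ and every
triangulation $\Gamma$ of $2^V$. The local $h$-polynomial of
$\sd_\aA(\sigma_m)$ is real-rooted and interlaces that of
$\sd_\aA(\sigma_{m+1})$ for every $m \ge 0$. \qed
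\end{corollary}

\subsection{The strong interlacing property}
\label{sec:strong}

Set $\theta_m = h_m - R$. The strong interlacing property \cite{Ath22,
AT21} requires, among other things, that for $2 \le m \le n$ the
polynomial $\theta_m$ be either zero, or a real-rooted polynomial with
nonnegative coefficients which is interlaced by $h_{m-1}$. This is the
only part of the definition that we use. The next statement can also be
deduced from \cite[Section~6]{Ath22} and Theorem~\ref{thm:criterion}.

\begin{proof}[Proof of Theorem~\ref{thm:examples} {\rm (b)}]
We have $h_m = R + \theta_m$ and $h^\circ_m = xR + \theta_m$. If
$\theta_m = 0$, we argue as for a cone. Otherwise $h_{m-1} \prec
\theta_m$, and so $h_{m-1} \prec h_m$ by Lemma~\ref{lem:sums}~(a). In
particular, $h_m$ and $h^\circ_m$ belong to $\rR$.

The identity $(x-1) \theta_m = x h_m - h^\circ_m$ shows that $x^m
\theta_m(1/x) = \theta_m(x)$. Lemma~\ref{lem:sums}~(b) and
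(\ref{eq:rotate}) then give $h^\circ_{m-1} \prec \theta_m$. The phase of
each summand in (\ref{eq:R}) lies between the phases of $h_{m-1}$ and
$h^\circ_{m-1}$, so each summand interlaces $\theta_m$. Thus $R \prec
\theta_m$ and $\theta_m \prec xR$. On $\HH$ we obtain
\[ \im (h^\circ_m \overline{h_m}) \ = \ |R|^2 \im z +
\im (zR \, \overline{\theta_m}) + \im (\theta_m \overline{R})
\ \ge \ 0, \]
and therefore $h_m \prec h^\circ_m$.
\end{proof}

\begin{example} \label{ex:bba}
The converse is false. For $w = bba$ we have $h_3 = 1 + 4x + x^2$ and,
by \cite[Example~3.5]{ABJ22}, $\theta_4 = 3x + 11x^2 + 3x^3$. The
smallest root $-2 - \sqrt{3}$ of $h_3$ is smaller than every root of
$\theta_4$, so $h_3$ does not interlace $\theta_4$. Thus $\sd_w$ is
interlacing but does not have the strong interlacing property.
\end{example}

\subsection{Compositions}

Suppose that $\sigma_n$ has a $\gG$-uniform triangulation, which in turn
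has an $\fF$-uniform triangulation. Counting the interior faces of the
result as in (\ref{eq:carriers}) shows that it is uniform, for an
$f$-triangle $\fF \circ \gG$, and that
\[ T_m^{\fF \circ \gG} \ = \ T_m^\fF \, T_m^\gG \qquad (m \le n). \]
The hypothesis on $\gG$ in the next proposition says that the matrices
of the maps $T_m^\gG$ are totally positive of order two. See \cite{LM26}
for recent results on total positivity of these matrices, and
\cite{AW24} for a closure result on the strong interlacing property.

\begin{proposition} \label{prop:compose}
If $\fF$ is interlacing and $T_m^\gG x^j \trianglelefteq T_m^\gG x^k$
for all $0 \le j < k \le m \le n$, then $\fF \circ \gG$ is interlacing.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:minors}~(b) with $p_i = T_m^\fF x^i$, $A = T_m^\gG
x^j$ and $B = T_m^\gG x^k$. This shows that $\fF \circ \gG$ satisfies
condition (iii) of Theorem~\ref{thm:criterion}.
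\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples} {\rm (c)}]
If $\gG$ is interlacing, then the hypothesis of
Proposition~\ref{prop:compose} holds by Lemma~\ref{lem:minors}~(a). For
the $r$-fold edgewise subdivision, the coefficient of $x^i$ in $T_m^\gG
x^k$ is $e_{ri-k}$, where $\sum_j e_j x^j = (1 + x + \cdots +
x^{r-1})^m$; see \cite{BW09, Ath22}. The sequence $(e_j)$ is log-concave
and has no internal zeros. Hence $e_{ri-j} \, e_{ri'-k} \ge e_{ri'-j} \,
e_{ri-k}$ for $i < i'$ and $j < k$, as required.
\end{proof}

\section{Further directions}
\label{sec:direct}

We close with the limits of our results and some problems they suggest.

\medskip
\noindent
1. Theorem~\ref{thm:criterion} characterizes the uniform triangulations
which produce real-rooted polynomials and preserve interlacing. We have
not shown that condition (i) is necessary for real-rootedness alone. How
much larger is the class of triangulations with only that property?

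\medskip
\noindent
2. Conjectures~5.6 and~5.8~(b) of \cite{ABJ22} predict that, for the
antiprism triangulation, $h_n$ and $\ell_n$ remain real-rooted when the
coefficient of $x^k$ is divided by $\binom{n}{k}$. We do not prove these
conjectures. After this normalization, identity (\ref{eq:affine})
involves differential operators in place of multiplication by the
weights, and the sign conditions (\ref{eq:signs}) are no longer
available.

\medskip
\noindent
3. We also do not decide whether the antiprism triangulation has the
strong interlacing property \cite[Conjecture~5.3]{ABJ22}. This is no
longer needed for Conjecture~1.1 of that paper. It remains relevant to
the questions on symmetric decompositions in item~4 of
\cite[Section~8]{ABJ22}; compare \cite{AT21}.

\medskip
\noindent
4. Uniformity enters the proof of Theorem~\ref{thm:main} through the
symmetry of $P_m$, which allows weighted polynomials on different facets
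of the simplex to be compared. Is there an analogue for triangulations
which are invariant only under a smaller group of permutations of the
vertices?

\end{document}
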